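# Fusion systems on Sylow $p$-subgroups of groups of Lie type in characteristic $p\ge 5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a Sylow $p$-subgroup of a finite simple group $G$ of Lie type in characteristic $p\ge5$ and of rank at least $3$. We determine all saturated fusion systems on $S$: each is the fusion system of a subgroup of $\operatorname{Aut}(G)$. This proves the Parker–Semeraro conjecture for all these groups, with no exceptions.

## 1. Introduction

Parker and Stroth [PSt], and later Parker, Pientka, Seidel and Stroth [PPSS], studied finite groups that share a Sylow $p$-subgroup with a subgroup of Lie type in characteristic $p$. Their question, which comes from the programme of [MSS], is whether such a group can have more $p$-local structure than the subgroup. They assume that the subgroup of Lie type is present. They also assume that the ambient group has a large $p$-subgroup, or has local or parabolic characteristic $p$.

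The strongest form of the question drops all these assumptions, and the ambient group as well: does the Sylow subgroup alone determine the $p$-local structure? Parker and Semeraro conjectured that it does.

**Conjecture** [PSe, Conjecture 2]. Let $G\not\cong\mathrm{PSp}_4(p^a)$ be a simple group of Lie type in characteristic $p$, and let $S\in\operatorname{Syl}_p(G)$. With finitely many exceptions, every saturated fusion system $\mathcal F$ on $S$ with $O_p(\mathcal F)=1$ is the fusion system of a group between $G$ and $\operatorname{Aut}(G)$.

The classification in rank $2$ was completed by van Beek [vB], after work of Ruiz–Viruel, Clelland, Parker–Semeraro, Henke–Shpectorov, Baccanelli–Franchi–Mainardis and Moragues Moncho. In higher rank there are results for particular groups, such as $\mathrm{PSL}_4(p)$ [Mo] and, with computer assistance, $\Omega_7(3)$ and $\mathrm P\Omega_8^+(3)$ [Ga]. Onofrei [On] recognizes fusion systems of Lie type once a parabolic system is given. To my knowledge, no classification was known for any family of unbounded rank, or for $F_4$, ${}^2E_6$, $E_6$, $E_7$ or $E_8$.

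**Theorem A.** *Let $G$ be a finite simple group of Lie type in characteristic $p\ge5$, twisted or untwisted, whose $BN$-pair has rank at least $3$. Let $S\in\operatorname{Syl}_p(G)$. Every saturated fusion system on $S$ is isomorphic to $\mathcal F_S(X)$ for some $X\le\operatorname{Aut}(G)$. Here $X$ contains $O^{p'}(P)$ as a normal subgroup of index prime to $p$, for a parabolic subgroup $P\ge S$ of $G$, possibly $G$ itself.*

**Corollary B.** *Let $G$ and $S$ be as in Theorem A.*

1. *If $\mathcal F$ is saturated on $S$ and $O_p(\mathcal F)=1$, then $\mathcal F\cong\mathcal F_S(X)$ with $G\le X\le\operatorname{Aut}(G)$.*
2. *$S$ supports no exotic fusion system.*

Together with [vB], this shows that for $p\ge5$ and rank at least $2$, exotic systems occur only on the Sylow subgroups of $\mathrm{PSL}_3(7)$, $G_2(7)$ and $\mathrm{PSp}_4(p^a)$.

Neither hypothesis of Theorem A can be dropped. Rank $2$ has the exotic systems just mentioned. For $p=2$ and $p=3$ there are the inclusions $\Omega_8^+(2)<\mathrm P\Omega_8^+(3)$ and $\Omega_7(3)<\mathrm{Fi}_{22}$ that appear in [PSt]. We do not address the conjecture for these two primes.

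The proof determines the essential subgroups $E$ directly, using the large subgroup $Q$ of $G$. Section 4 treats the case where the automizer of $E$ moves $Z(S)$. In the other case, Section 5 shows that $Q\le E$ by a parity argument in the symplectic space $Q/Z(S)$, and Section 6 identifies $E$. Section 7 shows that the automizers are equal to the standard ones, so no recognition theorem for amalgams is needed.

## 2. Preliminaries

Throughout, $p\ge5$ and $\lambda$ is a generator of $\mathbb F_p^\times$. Note that $\lambda^2\ne1\ne\lambda^3$. An element $x$ is *quadratic* on a module if $(x-1)^2=0$. We use [AKO] for fusion systems and [GLS] for groups of Lie type.

### 2.1. Quoted results

**(Q) Quadratic pairs** [Th, Ch, PrS]. Let a finite group $X$ have a faithful completely reducible $\mathbb F_p$-module. The quadratic elements generate a central product of quasisimple groups of Lie type in characteristic $p$. If this product is nontrivial, $X=O^{p'}(X)$, and $X$ has a strongly $p$-embedded subgroup, it follows that $X\cong\mathrm{SL}_2(f)$ or $\mathrm{SU}_3(f)$ for a power $f$ of $p$. If an element $x\neq 1$ of order $p$ in one of these two groups is quadratic on a nontrivial irreducible module, then the module is natural and $x$ is central in a Sylow $p$-subgroup.

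**(HH) Hall–Higman** [Go, Theorem 11.1.1]. In characteristic $p\ge 5$, a linear transformation $x$ with $(x-1)^3=0$ centralizes every finite linear $p'$-group that it normalizes.

**(SE)** [GLS, Theorem 7.6.1], [GLPSB, Proposition 2.1]. Suppose that $X=O^{p'}(X)$ has a strongly $p$-embedded subgroup and nonabelian Sylow $p$-subgroups. Then $X/O_{p'}(X)$ is $\mathrm{PSU}_3(p^a)$, or $\mathrm{McL}$ or $\mathrm{Sz}(32){:}5$ with $p=5$, or $\mathrm J_4$ with $p=11$.

**(Aut)** [Gi, Le]. For $S$ as in Theorem A, $\operatorname{Aut}(S)$ is the product of a normal $p$-subgroup and the soluble group of diagonal, field and graph automorphisms of $G$.

The classification of finite simple groups enters only through (Q) and (SE).

**Lemma 2.1.**

(a) *If every composition factor of an $\mathbb F_p\mathrm{SL}_2(p)$-module is natural or trivial, then an element $u$ of order $p$ has no Jordan block of odd size greater than $1$.*

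(b) *Let $a,a'\in\mathrm{GL}(N)$ be quadratic, and suppose that $\Gamma=\langle a,a'\rangle$ has $\Gamma/O_p(\Gamma)\cong\mathrm{SL}_2(p)$. Then $N=N'\oplus N''$ and correspondingly $\Gamma=\mathrm{SL}_2(\mathcal O)\times\Gamma''$. Here $\Gamma''$ is a $p$-group, $\mathcal O$ is a local $\mathbb F_p$-algebra, $N'$ is the sum of two copies of an $\mathcal O$-module, and $a$ acts on $N'$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.*

*Proof.* (a) The central involution splits off a trivial summand, so assume that all factors are natural. The torus normalizing $\langle u\rangle$ has a generator with eigenvalues $\lambda^{\pm1}$, and the truncated logarithm of $u$ multiplies eigenvalues by $\lambda^2$. The logarithm maps the $\lambda^{-1}$-eigenspace bijectively to the $\lambda$-eigenspace. So in a Jordan basis of eigenvectors, every chain starts in the first eigenspace, alternates between the two, and ends in the second.

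(b) Put $\xi=a-1$, $\eta=a'-1$ and $c=\xi\eta+\eta\xi$. Then $c$ commutes with $\Gamma$. It acts as $0$ on trivial factors and as a fixed scalar $c_0\ne0$ on natural factors. Let $N'$ and $N''$ be its generalized eigenspaces for $c_0$ and $0$.

On $N'=N'\eta\oplus N'\xi$ the generators are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ over $\mathcal O=\mathbb F_p[c]$. If $c=c_0$ on $N'$, they generate $\mathrm{SL}_2(\mathcal O)$. Otherwise, modulo $(c-c_0)^2$ they generate a group containing the irreducible congruence kernel $\mathfrak{sl}_2$. Indeed, a complement containing $a$ would be conjugate to $\mathrm{SL}_2(\mathbb F_p)$, whereas $\operatorname{tr}(aa')=2+c$. As $\mathfrak{sl}_2$ is perfect, they again generate $\mathrm{SL}_2(\mathcal O)$. This group is perfect and $\Gamma$ induces a $p$-group on $N''$, which gives the direct product. ∎

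### 2.2. The group $S$

Let $\Phi$ be the relative root system of $G$, of rank $n\ge3$, with simple roots $\alpha_i$ and coordinates $\varepsilon_i$ as in Bourbaki. For ${}^2A_{2n-1}$, ${}^2A_{2n}$, ${}^2D_{n+1}$ and ${}^2E_6$ its type is $C_n$, $BC_n$, $B_n$ and $F_4$ respectively. Write $X_\alpha$ for the root groups.

For a simple root $\alpha$ put
$$P_\alpha=\langle S,X_{-\alpha}\rangle,\qquad R_\alpha=O_p(P_\alpha),\qquad \mathcal A_\alpha=\operatorname{Aut}_{P_\alpha}(R_\alpha).$$
Let $h_\alpha$ be the element $\operatorname{diag}(\lambda,\lambda^{-1})$ of the group $\langle Z(X_\alpha),Z(X_{-\alpha})\rangle$ of type $A_1$. The *level* of a root is the sum of its coefficients at the simple roots other than $\alpha$. The lower central series of $R_\alpha$ is its filtration by level [ABS].

Let $\theta$ be the highest root and $Z=X_\theta=Z(S)$, of order $q$. Let $\Phi_V$ be the set of roots $\beta\neq\theta$ with $(\beta,\theta)>0$, and let $\Phi_L=\Phi\cap\theta^\perp$. Let $Q$ and $S_L$ be the subgroups of $S$ belonging to $\Phi_V\cup\{\theta\}$ and $\Phi_L^+$. We use the following standard facts.

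- $S=S_L\ltimes Q$ and $C_S(Q)=Z$.
- Commutation makes $V=Q/Z$ a nondegenerate symplectic $\mathbb F_q$-space, of dimension $2\kappa\ge4$. Abelian subgroups of $Q$ have order at most $q^{\kappa+1}$. Automorphisms of $Q$ that centralize $Z$ act $\mathbb F_q$-linearly on $V$.
- $S_L$ is faithful on $V$. Its root elements satisfy $(x-1)^3=0$ there, and its long root groups act quadratically.
- The Baer sum $x+y=xy[x,y]^{-1/2}$ makes $Q$ an $\mathbb F_qS$-module, which is $V\oplus Z$ as an $S_L$-module.

For $w\in S$ we write $\hat w$ for the map $x\mapsto x^w-x$ on $Q$, or on any other module.

The numbers of roots of $\Phi_V$ of each height are symmetric about the middle. From the top to the middle they are as follows.

| $\Phi$ | number of roots by height | $\dim V$ |
|---|---|---|
| $A_n$ | $2,\dots,2$ | $2n-2$ |
| $B_n$ | $1,2,\dots,2$ | $4n-6$, or $4n-4$ if twisted |
| $D_n$ | $1,2,\dots,2,3$ | $4n-8$ |
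| $F_4$ | $1,1,1,2,2$ | $14$, or $20$ if twisted |
| $E_6$ | $1,1,2,3,3$ | $20$ |
| $E_7$ | $1,1,1,2,2,3,3,3$ | $32$ |
| $E_8$ | $1$ (five times), $2$ (four times), $3$ (five times) | $56$ |

For $\alpha\in\Phi_V$, let $I_\alpha$ and $I^0_\alpha$ be the normal subgroups of $S$ generated by the $X_\beta$ with $\beta\ge\alpha$ and with $\beta>\alpha$ respectively. Call $G$ *hermitian* if $\Phi$ has type $C_n$ or $BC_n$.

**Lemma 2.2.**

(a) *Suppose that $I_\alpha$ is abelian and that $|S:C_S(a)|\ge q^\kappa$ for some $a\in X_\alpha$. Then $|X_\alpha|=q$ and $|I_\alpha|=q^{\kappa+1}$. Moreover, either $G$ is hermitian, or $\Phi=A_n$ and $\alpha$ is simple.*

(b) *Suppose that $G$ is not hermitian and $\Phi\ne A_n$. Let $\sigma$ be the simple root in $\Phi_V$, and let $Q_1$ be the product of all abelian $I_\alpha$. Then $Q_1$ is nonabelian, $Z_2(S)\le Q_1$ and $C_S(Q_1)\le Q$. Also $|Z_2(S)|=q^2$, $C_S(Z_2(S))=R_\sigma$, and $\dim[V,x]\ge3$ for all $x\in S\setminus Q$.*

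*Proof.* (a) The orders follow from $a^S\subseteq aI_\alpha^0$. Suppose that $G$ is not hermitian. If $\alpha$ is short, then $G$ is $B_n(q)$ or $F_4(q)$. An abelian $I_\alpha$ then has order at most $q^n$ or $q^7$ respectively, which is too small.

So $\alpha$ is long. The $2\kappa$ absolute roots $\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$ fall into pairs $\{\beta,-\alpha-\beta\}$, each containing at most one positive root. The hypothesis says that each pair contains one. Hence $\alpha$ is not a sum of two positive roots. Outside type $A_n$ this would give $I_\alpha=Q$.

(b) Let $\mu$ be the highest root of a component of $\Phi_L$. Then $\beta=\theta-\sigma-\mu$ is a root. We have $\theta\not\le2\sigma+2\mu$: compare coefficients at the neighbour of $\sigma$ in the exceptional types, and at another component of $\Phi_L$ in the orthogonal types. So $2\beta\not\le\theta$, and $I_\beta$ is abelian.

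Thus $X_\mu$ does not centralize $Q_1$. Since $C_S(Q_1)$ is a normal product of root groups, it lies in $Q$. If $\mu$ is long, then $I_{\sigma+\mu}\le[Q,X_\mu]Z$ is also abelian, and it does not commute with $I_\beta$. The remaining statements follow from the commutator relations. ∎

### 2.3. The hermitian groups

Let $\Bbbk=\mathbb F_q$ for symplectic groups and $\Bbbk=\mathbb F_{q^2}$ for unitary groups. Let $U=\langle e_1,\dots,e_n\rangle$ be the $S$-invariant maximal isotropic subspace of the natural module. Put $R=C_S(U)$ and $J=Z(R)$.

The group $S/R$ is the unitriangular group on $U$, and $QR/R$ consists of the transvections with centre $\Bbbk e_1$. The group $J$ is the space of symmetric or hermitian tensors, spanned by the elements
$$u\cdot v=u\otimes\bar v+v\otimes\bar u .$$
Put $\Lambda=J\cap Q=e_1\cdot U$. This is the largest abelian $I_\alpha$, and $C_S(\Lambda)=C_S(J)=R$.

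In type $C_n$ we have $R=J$. In type $BC_n$ we have $R/J\cong U$, and two elements of $R$ commute exactly when they are $\mathbb F_q$-dependent modulo $J$. In particular $C_R(X_{\varepsilon_1})=J$.

Calculation with tensors gives the following.

**(J)** If $x\in S\setminus R$, then $[J,x,x]\ne1$. This group has order $q$ exactly when $x$ is a transvection on $U$, and it is then $\mathbb F_q(u\cdot u)$, where $u$ spans the centre of $x$. If $x$ has order $p$, then it has a Jordan block of odd size at least $3$ on $J$.

The last statement holds because the tensor square of a Jordan block of size at most $p$ has only odd blocks.

### 2.4. The inductive statement

Let $H$ be a Hall $p'$-subgroup of the group of diagonal, field and graph automorphisms. It contains all diagonal automorphisms. By (Aut) and Hall's theorem, every saturated fusion system on $S$ is isomorphic to one satisfying
$$\operatorname{Aut}_{\mathcal F}(S)\le\operatorname{Inn}(S)H. \tag{1}$$

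When $G=\Omega_7(5)$, let $\zeta$ be an automorphism of $S$ that centralizes $S_L$ and $Z$ and acts on $V$ as a transvection with centre $C_V(S)$.

**Proposition 2.3.** *Let $\mathcal F$ be saturated and satisfy (1), and let $E$ be $\mathcal F$-essential. Then $E=R_\alpha$ for a simple root $\alpha$, and $O^{p'}(\operatorname{Aut}_{\mathcal F}(E))=\mathcal A_\alpha$. The one exception is that, for $G=\Omega_7(5)$ and $\alpha=\alpha_3$, this group may be a $\langle\zeta\rangle$-conjugate of $\mathcal A_\alpha$.*

We prove this by induction on $|S:E|$, for all $\mathcal F$ at once. The inductive hypothesis is invoked only in Lemma 5.1.

Fix $\mathcal F$ and $E$. Let $M=O^{p'}(M^*)$, where $M^*$ is a model of $N_{\mathcal F}(E)$. Put
$$T=N_S(E),\qquad Q_0=Q\cap E,\qquad V_0=Q_0/Z,\qquad \mathcal A=\operatorname{Aut}_M(E).$$
Then $T\in\operatorname{Syl}_p(M)$, $E=O_p(M)$, $C_M(E)\le E$, and $M/E$ has a strongly $p$-embedded subgroup. If $E$ normalizes a subgroup $N\le S$ with $N\not\le E$, then $N\cap T\not\le E$.

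Call $E$ *almost standard* if $E=R_\alpha$ and the group $\mathcal G=\langle\mathcal A,\mathcal A_\alpha\rangle$ satisfies
$$\mathcal G=O_p(\mathcal G)\mathcal A=O_p(\mathcal G)\mathcal A_\alpha .$$
Sections 3–6 show that $E$ is almost standard.

## 3. Quadratic action

**Lemma 3.1.**

(a) *If some $b\in T\setminus E$ is quadratic on every $M$-chief factor of $E/\mathrm{Frat}(E)$, then $M/E\cong\mathrm{SL}_2(f)$ or $\mathrm{SU}_3(f)$, and $bE\in Z(T/E)$.*

(b) *Suppose that $b$ is quadratic on every $M$-chief factor of $E$. Then the noncentral ones are natural. There is a subgroup $L\cong\mathrm{SL}_2(f)$ of $M$ with $(L\cap T)E/E=Z(T/E)$ and $M=\langle T,L\rangle$, whose involution $t$ satisfies $[C_E(t),L]=1$.*

*Proof.* Apart from the existence of $L$, this is (Q). Let $M_1/E\cong\mathrm{SL}_2(f)$ be generated by $Z(T/E)$ and one of its conjugates, and let $t\in M_1$ be an involution. It inverts every noncentral $M_1$-chief factor of $E$. So $L=O^p(C_{M_1}(t))$ centralizes $C_E(t)$, and it covers $M_1/E$ by the Frattini argument. Thus $L$ is a perfect central extension of $\mathrm{SL}_2(f)$ by a $p$-group, and so $L\cong \mathrm{SL}_2(f)$. ∎

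In case (b), fix $h=\operatorname{diag}(\lambda,\lambda^{-1})\in N_L(T)$, acting as $\lambda^2$ on $Z(T/E)$. Also fix $g\in L$ inverting $h$.

The next lemma uses the familiar device from the amalgam method of generating with two conjugates of a quadratic subgroup.

**Lemma 3.2.** *Let $N\in\{1,Z\}$ be centralized by $M$. Let $N\le A\trianglelefteq S$, with $A/N$ elementary abelian and $A\not\le E$. Then Lemma 3.1(b) applies and $A\cap T\le EL$. Put*
$$A_0=A\cap E,\qquad A_1=A_0^g,\qquad D=A_0\cap A_1,\qquad W=[E,t].$$
*The following hold modulo $N$.*

(a) *$W\le A_0A_1$, $W\cap D=W'$, and $D$ centralizes $WL$.*

(b) *$\overline W=W/W'$ is a nonzero direct sum of natural $L$-modules. The actions of $E$ and $L$ on it commute.*

(c) *$A_0/D$ and $A_1/D$ are the images of the eigenspaces $\overline W_+$ and $\overline W_-$ of $h$ for $\lambda$ and $\lambda^{-1}$.*

(d) *For $b\in (T\cap EL)\setminus E$, commutation with $b$ induces a bijection $\overline W_-\to\overline W/\overline W_-$. If also $b\in A$, it induces a bijection $A_1/D\to A_0/D$.*

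*Proof.* Work modulo $N$ and put $B=A\cap T$. Then $[E,B]\le A_0$ and $[A_0,B]=1$, so Lemma 3.1(b) applies.

The group $\langle B,B^g\rangle$ centralizes $E/A_0A_1$ and $D$. By Dickson's theorem it contains an $E$-conjugate of $t$. Hence $W\le A_0A_1$ and $D\le C_E(t)$. Since $A_0A_1/D$ is elementary abelian and $t$ inverts $W/W'$, part (a) follows. Also $E=WC_E(t)$, so $[E,L]\le W$ and the actions of $E$ and $L$ on $\overline W$ commute.

Let $b\in B\setminus E$. All composition factors of $\overline W$ are natural, so comparing orders gives
$$[\overline W,b]=(A_0\cap W)/W'=C_{\overline W}(b),\qquad \overline W=[\overline W,b]\oplus[\overline W,b^g].$$
Write $b=ue$ with $u\in L\cap T$ and $e\in E$. On $\overline W$ we have $\langle b,b^g\rangle=\langle u,u^g\rangle\times\langle e\rangle$, and the first factor is perfect. The map acting as $1$ and $-1$ on the two displayed summands inverts $b$ and $b^g$, and hence inverts $e$. It also commutes with $E$. So $e$ acts trivially on $\overline W$.

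It follows that $[\overline W,b]=[\overline W,u]=\overline W_+$. The group $L\cap T=[L\cap T,h]$ normalizes $\overline W_+$ and therefore centralizes it. Since $\overline W_+$ generates $\overline W$, the module is semisimple. This proves (b).

The decomposition $A_0A_1/D=WD/D\times C_{A_0A_1/D}(t)$ is $b$-invariant, because $t^b\in tW$. An element of $A_0/D$ is fixed by $b$, so both of its components lie in $A_0/D$. Moreover $C_{A_0}(t)$ is centralized by $g$, and so lies in $D$. This proves (c), and (d) follows from (b) and (c). ∎

Suppose that $N=1$. Let $W_+$ be the $\lambda$-eigenspace of $h$ in $A_0$, and put $W_-=W_+^g$ and $K=C_E(WL)$. Then $K\trianglelefteq EL$, and
$$A\cap E=W_+\times(A\cap K),\qquad KW_-=KA_1\trianglelefteq E,\qquad C_E(\overline W)=WK. \tag{2}$$
For the last equality, an element of $C_E(t)$ that is trivial on $\overline W$ defines a $t$-equivariant homomorphism $\overline W\to W'$, which must be trivial. The group $W_+$ is the $\lambda$-eigenspace in the preimage of $\overline W_+$, so it does not depend on $A$.

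**Lemma 3.3.** *Suppose that $E\trianglelefteq S$, that $\alpha$ is simple, and that $a\in Z(X_\alpha)\setminus E$. Let $N$ be an elementary abelian section of $E$, normalized by $M$ and by $P_\alpha$, such that $C_M(N)\le E$ and $a$ is quadratic on $N$. Assume:*

*$(\dagger)$ if $a=ue$ in $\mathrm{GL}(N)$, with $u\ne1$, with $e$ induced by $E$, and with $[N,a]=[N,u]\oplus[N,e]$, then $e=1$.*

*Then $M$ and $P_\alpha$ induce the same group on $N$.*

*Proof.* By (Q), $a$ has an $M$-conjugate $a'$ with $\langle a,a'\rangle E/E\cong\mathrm{SL}_2(p)$. Apply Lemma 2.1(b). By $(\dagger)$, $a$ is trivial on $N''$. So the image of $M$ contains a subgroup $L_1\cong\mathrm{SL}_2(p)$ that contains $a$, and for which $N$ is a sum of natural and trivial modules. The image of $P_\alpha$ contains such a subgroup $L_2$, with diagonal element $h_\alpha$.

Let $h_1\in M$ induce the corresponding diagonal element of $L_1$. It normalizes $\langle a\rangle E$, and hence normalizes $S$. Both $h_1$ and $h_\alpha$ act as $\lambda,1,\lambda^{-1}$ on the factors of
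$$0\le[N,a]\le C_N(a)\le N .$$
On $N$ they are therefore conjugate by a $p$-element $\tau\in\langle h_1,h_\alpha\rangle$ that is trivial on these factors. Such an element commutes with $a$, and by (1) it is induced by $S$.

Each $L_i$ is determined by $a$ and its diagonal element, so $L_1=L_2^\tau$. The images of $M$ and $P_\alpha$ are generated by the image of $S$ together with $L_1$ and $L_2$ respectively. So they are equal. ∎

Taking $N=E/\mathrm{Frat}(E)$, where $(\dagger)$ is automatic, gives the following.

**Corollary 3.4.** *If $E=R_\alpha$ and $Z(X_\alpha)$ is quadratic on $E/\mathrm{Frat}(E)$, then $E$ is almost standard. This applies when $\alpha\in\Phi_V$, and when $\Phi=BC_n$ and $\alpha=\alpha_n$.*

## 4. The case where $M$ does not centralize $Z$

**Proposition 4.1.** *If $[Z,M]\ne1$, then $E=R_\alpha$ for a simple root $\alpha\in\Phi_V$. In particular, $E$ is almost standard.*

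Assume throughout this section that $[Z,M]\neq1$. Then $Q\not\le E$, since otherwise $Z(E)=Z$ and $M=\langle T^M\rangle$ centralizes $Z$. Put $B=Q\cap T$.

### 4.1. An abelian normal subgroup outside $E$

Here we assume that one of the following holds.

- Some abelian $I_\alpha$ is not contained in $E$. Take $\alpha$ maximal with this property, so that $I^0_\alpha\le E$. Put $A=I_\alpha$ and choose $a\in X_\alpha\setminus E$.
- (*The special case.*) $\Phi=BC_n$, $\Lambda\le E$, and there is $a\in X_{\varepsilon_1}\setminus E$. Put $A=\Lambda+\mathbb F_qa$.

In both cases $a\in T$. Apply Lemma 3.2 with $N=1$.

As $M=\langle T,L\rangle$, the involution $t$ does not centralize $Z$. So $[Z(E),t]=Z_+\times Z_-$ is nontrivial, where $Z_\pm=Z(E)\cap W_\pm$. No nontrivial element of $T/E$ fixes a $\lambda^{-1}$-eigenvector of $h$ in a natural module. Hence
$$C_S(w)=E\qquad\text{for all }1\ne w\in Z_- .$$
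Fix such a $w$. If $Z\cap W_+\ne1$, choose it so that $[w,a]\in Z$.

The group $Q_0$ is the kernel of $\hat w$ on $Q$, so it is an $\mathbb F_q$-subspace. Also $B/Q_0=C_{Q/Q_0}(E)$, and $\hat w$ commutes with $E$.

We have $B\le EL$. Indeed $f\ge|A\cap T:A_0|\ge q$. An element $b\in T\setminus EL$ has $|[N,b,b]|=f^2$ on a natural $\mathrm{SU}_3(f)$-module $N$, whereas $[E,B,B]\le Z$. It follows that $\hat wB\le Z_+$.

**Lemma 4.2.** *One of the following holds.*

(I) *$\hat w^2Q=0$ and $|W_+|\ge q^\kappa$.*

(II) *All of the following are true.*

- *$W$ is abelian and centralizes $Q_0=W_+Z$.*
- *$\hat wQ\cap Q_0=W_+$ and $[\ker\hat w^2,W_-]\le Q_0$.*
- *Commutation with any $b\in B\setminus Q_0$ maps $W_-$ onto $W_+$.*
- *Put $r=\dim V_0$ and $m=\dim C_V(w)$. Then $m=r+1$ if $Z\le W_+$, and $m=r$ otherwise.*
- *If $r\ge1$, then $C_V(W_-)=V_0$ and $m$ divides $\dim V-2r$.*

*Proof.* **Suppose that $Q_0$ is nonabelian.** Then $Q_0'=Z\not\le K$, so $Q_0\not\le WK$. By (2), $Q_0$ acts nontrivially on $\overline W_-$. Taking commutators and using $W'\le A\le Q$, we find $1\ne x\in W_-\cap Q$.

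Now $[x,a]\in Z$, so its $W_+$-component lies in $Z_+$. Lemma 3.2(d) gives $x\in Z_-$. Hence $Q_0=C_Q(x)$ has index $q$ in $Q$, the group $Q$ normalizes $E=C_S(x)$, and $Z=[x,Q]\le Z_+$. By the choice of $w$ we have $\hat wQ=Z$.

The subgroup $A_1C_E(t)$ complements $W_+$ in $E$. Its intersection with $Q_0$ meets $Z$ trivially, so it is abelian of order at most $q^\kappa$. Since $|Q_0|=q^{2\kappa}$, we obtain (I).

**Suppose that $Q_0$ is abelian.** It centralizes $W_+$, so (2) gives $Q_0=W_+\times(Q_0\cap KW_-)$. Put $C=\hat wQ\cap Q_0$. The $E$-fixed points of $C$ form $\hat wB\le W_+$. Hence $C\cap KW_-=1$ and $|C|\le|W_+|$. If $\hat w^2Q=0$, then $|C|=|Q:Q_0|\ge q^\kappa$, and (I) holds.

So assume that the nilpotency degree $d$ of $\hat w$ on $Q$ is at least $3$. The $j$-th *layer* is $\ker\hat w^j/\ker\hat w^{j-1}$. The map $\hat w$ embeds each layer $E$-equivariantly in the one below. The image of layer $d$ in layer $2$ has an $E$-fixed point, so there is $y\in Q$ with
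$$b=\hat w^{d-2}y\in B\setminus Q_0 .$$
Being in $\hat wQ$, the element $b$ centralizes $Q_0$. Lemma 3.2(d) now gives $Q_0\cap KW_-\le K$, so $W\cap Q=W_+W'$. Since $W_-$ commutes with $w$, we have $[b,W_-]\le C\cap W_+W'$. By Lemma 3.2(d) and the bound on $|C|$,
$$C\le W_+W',\qquad Q_0=C\times(Q_0\cap K).$$

We claim that $Q_0=CZ$. Note that $(\hat wQ+Z)/Z=C_V(w)^\perp$ and $C_V(w)\le B/Z$. There are two cases.

- If $Z\cap\hat wQ=0$, then $C_V(w)=V_0$ is isotropic. So $Q_0\le\hat wQ+Z$, and $m=r$.
- Otherwise $Z\le C$ and $m=r+1$. Then $[Q_0\cap K,B]\le Z\cap K=1$. So $Q_0\cap K\le\hat wQ$, and therefore $Q_0\cap K=1$.

This proves the claim. Now $[C,W_-]\le C\cap W'=1$. So $W_-$ centralizes $Q_0$, whence $W'=1$ and $C=W_+$. Thus $W_-$ acts trivially on every layer. The assertion about elements of $B\setminus Q_0$ follows from $W\cap Q=W_+$ and Lemma 3.2(d). It implies that $C_V(W_-)=V_0$ when $r\geq1$.

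Finally, the elements $y^x-y$ with $x\in W_-$ are mapped onto $W_+$ by $\hat w^{d-2}$. Hence layers $2,\dots,d-1$ all have dimension $\dim W_+=m$, and $[V,W_-]=\ker\hat w^{d-1}/Z$. If $r\ge1$, layer $d$ is dual to $C_V(W_-)=V_0$. So $\dim V=2r+(d-2)m$. ∎

**The special case does not occur.** In that case $w\in C_S(\Lambda)=R$, so $J\le C_S(w)=E$. The abelian normal subgroup $A_1$ of $E$ is quadratic on $J$, so $A_1\le R$ by (J). Therefore $|A_1:A_1\cap J|\le q$. As $a$ centralizes $J$, Lemma 3.2(d) gives $|W_+|\le q$. This contradicts both (I) and (II), since $\kappa\ge2$ and $\Lambda\le Q_0$.

From now on $A=I_\alpha$.

**Lemma 4.3.** *Suppose that $G$ is hermitian and $W'=1$. Then $\hat wJ\cap C_J(w)=W_+$. There is $v\in U$ with $\hat wv=e_1$, and $e_1\cdot C_U(w)\le W_+$.*

*Proof.* We have $A\le\Lambda\le J$, so $w\notin R$. By (2), $C_J(w)=W_+\times(J\cap K)$. The $E$-fixed points of $\hat wJ$ lie in $\hat w(J\cap T)\le W_+$. So $|\hat wJ\cap C_J(w)|\le|W_+|$.

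By (J), $\hat w^2J\ne0$. So $\hat wJ$ contains some $b\in T\setminus E$, and then it contains $[b,W_-]=W_+$. This proves the first statement.

Choose $v$ with $0\ne u=\hat wv\in C_U(w)$. Then $\hat w^2(v\cdot v)=2u\cdot u$ lies in $W_+\le\Lambda$. So we may scale $v$ to get $u=e_1$. For $u'\in C_U(w)$ we then have $e_1\cdot u'=\hat w(v\cdot u')\in W_+$. ∎

**Case (I).** Lemma 3.2(d) gives $|S:C_S(a)|\ge q^\kappa$, so Lemma 2.2(a) applies. It shows that $I_\alpha/Z$ is maximal isotropic and $W_+=A_0=I_\alpha^0$. In particular $W'=1$ and $Z\le W_+$. By its choice, $w$ centralizes $I_\alpha/Z$. Hence $\hat wQ\le I_\alpha\cap Q_0=W_+$.

Suppose that $\Phi=A_n$ and $\alpha$ is simple. As $S_L$ is faithful on $I_\alpha/Z$, we have $w\in Q$. Let $\alpha'$ be the other simple root in $\Phi_V$. If $I_{\alpha'}\not\le E$, then (2) gives $W_+\le I_\alpha\cap I_{\alpha'}=Z$, which is false. So
$$w\in C_Q(I^0_\alpha I_{\alpha'})=X_{\theta-\alpha}Z,$$
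and $E=C_S(w)=R_\alpha$, as required.

Suppose that $G$ is hermitian. For $y\in Q$ we have $[y,w]\in W_+$, so $[y,w]=[j,w]$ for some $j\in J$ by Lemma 4.3. Therefore $Q\le EJ$, and $Q$ normalizes $J\cap K$. This group meets $C_S(Q)=Z$ trivially, so it is trivial. Thus $C_J(w)=W_+\le\Lambda$, which forces $C_U(w)=\Bbbk e_1$. But $w$ is quadratic on $\Lambda$ and hence on $U$. This gives $n\le2$, a contradiction.

**Case (II) with $G$ hermitian.** By Lemma 4.3, $Z\le W_+=Q_0$, and $W_-$ centralizes $C_U(w)$.

Suppose that $u\in C_U(w)\setminus\Bbbk e_1$. The map $y\mapsto[y,w]$ sends $\ker\hat w^2\le Q$ into $W_+$, and it is onto by counting. So $[v\cdot u,w]=[y,w]$ for some $y\in\ker\hat w^2$, which means that $v\cdot u\in Ey$. Both $E$ and $y$ normalize $W$. Hence
$$[v,W_-]\cdot u=[v\cdot u,W_-]\le W\cap J=W_+\le\Lambda .$$
This holds for every multiple of $u$, so $[v,W_-]\le\Bbbk e_1$. The element $b=e_1\cdot v$ lies in $B\setminus Q_0$, so $W_+=[b,W_-]\le Z$. This contradicts $e_1\cdot u\in W_+$.

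Therefore $C_U(w)=\Bbbk e_1$. If $G$ is unitary, then $Q_0=C_\Lambda(w)$ gives $r=1$. This is impossible, because $V_0=C_V(W_-)$ is an $\mathbb F_{q^2}$-space.

If $G$ is symplectic, then $W_+=Q_0=Z$. So $M/E\cong\mathrm{SL}_2(q)$ and $|T:E|=q$. The $S$-module $Q$ is the hyperplane $e_1^\perp$ of the natural module, and $w$ has one Jordan block on it. So $w$ is regular unipotent.

Consequently $E=C_S(w)$ is abelian of order $q^n=|S:S'|$, and $|E\cap S'|=q^{n-1}$. It follows that $w^S=wS'$. Each element of $w(E\cap S')$ is thus an $S$-conjugate of $w$ with centralizer $E$. This gives $|T:E|\ge q^{n-1}>q$, a contradiction.

**Case (II) with $G$ not hermitian.** Let $\beta\in\Phi_V$ be maximal subject to $X_\beta\not\le Q_0$, and let $b\in X_\beta\setminus Q_0$. Then $b\in B$ and $Q_0=[b,W_-]Z\le I_\beta^0$. So $Q_0=I^0_\beta$ for every such $\beta$.

Hence $V_0$ is a sum of root spaces, and each of its roots lies above every other root of $\Phi_V$ outside it. If $V_0\neq0$, it therefore consists of all roots of height at least $j$, for some $j$. Two roots cannot both cover the same two roots, so height $j$ or height $j-1$ carries a single root. As $V_0$ is isotropic, it lies within the initial string of $1$'s in the table in §2.2.

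In type $F_4$, $V_0$ cannot consist of all three of the roots $1342$, $1242$, $1232$. For then $\beta=1222$, and since $1242-1222$ is not a root, the $S$-orbit of $b$ in $V$ is smaller than $b+V_0$. We obtain
$$r\le0,\ 1,\ 1,\ 2,\ 2,\ 3,\ 5\quad\text{for}\quad\Phi=A_n,\ B_n,\ D_n,\ F_4,\ E_6,\ E_7,\ E_8 .$$
By Lemma 4.2, either $m=r$ divides $\dim V$, or $m=r+1$ divides $\dim V+2$. The table now gives $m\le2$, unless $\Phi=E_8$ and $m=r=4$.

On the other hand, if $w$ acts trivially on the factors of a filtration of $V$, then $m$ is at least the dimension of each factor. We apply this three times.

- Suppose that $\Phi=E_8$ and $r=4$. As $w$ centralizes $V_0$, it has trivial coordinates at $\alpha_5,\alpha_6,\alpha_7$ and at their sums. The filtration belonging to this $A_3$ has a factor of dimension $6>m$.
- The height filtration has a factor of dimension $2$ in all types. This excludes $m\le 1$, and so excludes $A_n$. It has a factor of dimension $3$ for $D_n$, ${}^2D_{n+1}$, ${}^2E_6$, $E_6$, $E_7$ and $E_8$.
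- There remain $B_n(q)$ and $F_4(q)$ with $m=2$. Put $\sigma'=\alpha_3$ and $\sigma'=\alpha_2$ respectively. If $r=1$, we may take $\alpha=\theta-\sigma-\sigma'$ at the outset. So for either value of $r$, $w$ centralizes the root space of $\theta-\sigma-\sigma'$ in $V$, and hence has trivial $\sigma'$-coordinate. The filtration by level relative to $\sigma'$ has a factor of dimension $3$.

So Case (II) does not occur.

### 4.2. The remaining non-hermitian case

Now every abelian $I_\alpha$ lies in $E$. Then $\Phi\ne A_n$, because $Q\not\le E$. By Lemma 2.2(b), $Z\le\mathrm{Frat}(E)$ and
$$Y:=\langle Z^M\rangle\le Z(E)\le Q .$$
So $B$ is quadratic on $E/\mathrm{Frat}(E)$, and Lemma 3.1(a) applies. As $M/E$ is quasisimple and acts nontrivially on $Y$, we have $E=C_S(Y)$. Since $Q$ normalizes $Y$, it follows that $Q=B$.

From $[Y,Q]=Z$ and (Q) we get $f\le q$. Also $q\le|Q:Q_0|\le f$. So $|Q:Q_0|=q$, and $Y=C_Q(Q_0)$ is a natural $\mathrm{SL}_2(q)$-module. Choose $x\in M$ with $Y=Z\times Z^x$.

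Let $y\in Z_2(S)^x$. Then $[Q_0,y]\le Z^x$, so $\dim[V,y]\le2$. By Lemma 2.2(b), $y\in Q$. Hence $[Q_0,y]\le Z\cap Z^x=1$, and $y\in Y$. Thus $Y=Z_2(S)$ and $E=R_\sigma$.

### 4.3. The remaining hermitian case

Now $\Lambda\le E$, and in type $BC_n$ also $X_{\varepsilon_1}\le E$. So $Y:=\langle Z^M\rangle\le Z(E)\le J$. As in §4.2, $E=C_S(Y)$ whenever Lemma 3.1(a) applies. In particular $J\le E$, since otherwise $J\cap T$ provides a quadratic element, while $J$ centralizes $Y$.

We next show that $J\trianglelefteq M$, by the argument used for the Glauberman–Solomon subgroup (see [vB, §2]). For $x\in M$, the abelian normal subgroup $J^x$ of $E$ is quadratic on $J$. So $J^x\le R$ by (J). In type $BC_n$, the group $X_{\varepsilon_1}$ is then quadratic on $J^x$, and so centralizes it by (J) conjugated by $x$. In both types $J^x=J$.

Elements of $R\cap T$ are now quadratic on all $M$-chief factors of $E$. Since $R$ centralizes $Y$, this gives $R\le E$. Thus $R=C_E(J)\trianglelefteq M$. Use bars for images in $S/R$.

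**Suppose that $\bar E\cap\bar Q\ne1$.** Then $Z=[J,e,e]\le\mathrm{Frat}(E)$ for some $e\in E$. So Lemma 3.1(a) applies to $B$, and $E=C_S(Y)$.

By (J), each $M$-conjugate of $Z$ has the form $\mathbb F_q(u\cdot u)$. Let $U_Y$ be the span of these vectors $u$, so that $E=C_S(U_Y)$. Write $U_j=\langle e_1,\dots,e_j\rangle$. If such a $u$ lies in $U_j\setminus U_{j-1}$, then
$$\bigl|\{x\in\bar E:[J,x,x]\le\mathbb F_q(u\cdot u)\}\bigr|=|U/(U_j+U_Y)| .$$
The left side is the same for all conjugates of $Z$. Comparing with $u=e_1$ gives $U_j\le U_Y$.

So $U_Y=U_s$ for some $s\ge2$. Hence $E\trianglelefteq S$, and $S/E$ is unitriangular of degree $s$. By Lemma 3.1(a) the image of $Q$ is central in $S/E$. So $s=2$ and $E=R_{\alpha_1}$.

**Suppose that $\bar E\cap\bar Q=1$ and $\bar E\ne1$.** As $\bar Q$ is self-centralizing in $\bar S$, there is $b\in Q$ with $1\ne\bar b\in[\bar Q,\bar E]\cap C_{\bar Q}(\bar E)$. Then $b\in T\setminus E$.

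The transvection $\bar b$ is $u\mapsto u+\varphi(u)e_1$, where $\varphi\in[U^*,\bar E]$. So $\varphi$ vanishes on $C_U(E)$. Contracting an $E$-fixed tensor once with $\varphi$ gives an $E$-fixed vector, so contracting twice gives $0$. This says that $b$ is quadratic on $C_J(E)\ge Y$.

The element $b$ is also quadratic on $E/Y$, so Lemma 3.1(b) applies. The action on $J$ of an element of order $p$ in $L\cap T$ now contradicts Lemma 2.1(a) and (J).

**Suppose that $E=R$.** The group $S/R$ is generated by transvections, which satisfy $(x-1)^3=0$ on $J$ and on $R/J$. So $O_{p'}(M/E)$ is central by (HH). By (SE), $n=3$. Then $S/R$ has exponent $p$, which excludes $\mathrm{Sz}(32){:}5$. So $M/E$ is quasisimple and acts nontrivially on $J$.

For $\mathrm{McL}$ and $\mathrm J_4$ we would have $|J|=p^6$. But $3^6\nmid|\mathrm{GL}_6(5)|$ and $23\nmid|\mathrm{GL}_6(11)|$. So $M/E$ is a quotient of $\mathrm{SU}_3(|\Bbbk|)$, and $|J|\le|\Bbbk|^6$. By Steinberg's tensor product theorem, $J$ is the natural module. Then $Z(S/R)$ is quadratic on $J$, contrary to (J).

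This proves Proposition 4.1. ∎

## 5. If $M$ centralizes $Z$, then $Q\le E$

In this section and the next, assume that $[Z,M]=1$.

**Lemma 5.1.** *The action on $T$ of any element of $N_M(T)$ extends to an automorphism of $QT$ that normalizes $Q$.*

*Proof.* This action is a morphism of the saturated system $C_{\mathcal F}(Z)$, which satisfies (1). By Alperin's theorem it is a composite of restrictions of automorphisms of $S$ and of essential subgroups of $C_{\mathcal F}(Z)$ of order at least $|T|>|E|$.

Proposition 2.3 holds for these essential subgroups by induction. Their automizers centralize $Z$, so they are groups $R_\alpha$ with $\alpha\in\Phi_L$. They therefore contain $Q$. Their automizers normalize $Q$, by the Frattini argument and (1). So the composite is defined on $QT$ and normalizes $Q$. ∎

**Proposition 5.2.** *$Q\le E$.*

*Proof.* Suppose not, and apply Lemma 3.2 with $A=Q$ and $N=Z$. By Lemma 5.1, $h$ extends to a $p'$-automorphism of $QT$ that normalizes $Q$. The extension has order $p-1$, since $T$ is self-centralizing.

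So $h$ and the involution $t=h^{(p-1)/2}$ act on $V$. They preserve the alternating $\mathbb F_p$-valued form $(\ ,\ )$ obtained from the commutator form by taking traces.

Put $\bar D=D/Z$ and $\bar B=(Q\cap T)/Z$, so that $\bar B/V_0=C_{V/V_0}(E)$. The group $A_1$ acts on $V$ through the abelian group $A_1/D$, which $t$ inverts. It centralizes $\bar D$ and $V_0/\bar D$.

Choose $w\in A_1\setminus D$ that is fixed by $E$ modulo $D$. Then $\hat w$ induces an $E$-homomorphism $V/V_0\to V/\bar D$. By Lemma 3.2(d) this is injective on $E$-fixed points, and so it is injective. Put $V^{(j)}=\hat w^{-j}(\bar D)$, so that $V^{(1)}=V_0$. Taking orthogonal complements gives
$$V_0^\perp=\hat w(\bar D^\perp)\le\hat wV .$$

The eigenvalues of $h$ on $V_0$ are among $1$ and $\lambda$, and $h$ acts as $\lambda^2$ on $\bar B/V_0$. Choose a $\lambda^2$-eigenvector $b\in\bar B\setminus V_0$. As $\lambda^2,\lambda^3\ne1$, we have $b\in V_0^\perp$. So the least $d$ with $V^{(d)}=V$ is at least $3$.

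The map $\hat w$ embeds each layer $V^{(j+1)}/V^{(j)}$, for $j\geq 1$, in the layer below. As $t$ inverts $w$ and $V_0/\bar D$, it acts as $(-1)^j$ on $V^{(j)}/V^{(j-1)}$. The image of the top layer in $V^{(2)}/V_0$ has an $E$-fixed point. So there is an eigenvector $y$ of $t$ with $\hat w^{d-2}y\in\bar B\setminus V_0$.

Let $Y$ be the span of the vectors $y^x-y$ with $x\in A_1$. It is $A_1$-invariant and lies in $\bar D^\perp$. By Lemma 3.2(d), $\hat w^{d-2}Y$ covers $V_0/\bar D$. Hence $Y$ covers every layer below the top one, and
$$Y+\bar D=V^{(d-1)}\ge\hat wV\ge V_0^\perp .$$

On the other hand, $Y$ is totally isotropic. Indeed, for $x\in A_1$, applying $t$ gives
$$(y,y^x)=(y,y^{x^{-1}})=(y^x,y)=-(y,y^x).$$
So $Y$ is orthogonal to $Y+\bar D$, and in particular to $b$. Since $b$ is also orthogonal to $\bar D$, it is orthogonal to $V_0^\perp$. This says that $b\in V_0$, a contradiction. ∎

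## 6. Essential subgroups containing $Q$

**Lemma 6.1.** *Either $M$ normalizes $Q$, or $G$ is symplectic, $QJ\le E$, and $M$ normalizes $J$ and $QJ$.*

*Proof.* **Suppose that $G$ is symplectic.** If $J\le E$, then $J\trianglelefteq M$ as in §4.3. By (J), $QJ=\{x\in E:[J,x,x]\le Z\}$, which is normal in $M$.

If $J\not\le E$, apply Lemma 3.2 with $A=J$ and $N=1$. By Lemma 5.1, $h$ normalizes $Q$. Its eigenspaces for $\lambda$ and $\lambda^{-1}$ on $V$ are dual, so they have equal order. Thus the image of $Q\cap W$ in $\overline W$ is invariant under $h$ and $L\cap T$, and its two eigenspaces have equal order. It is therefore an $L$-submodule.

The elements of $W$ inverted by $t$ map bijectively onto $\overline W$. Those lying over this submodule, together with $C_Q(t)$, generate $Q$. So $L$ normalizes $Q$, and hence so does $M$.

**Suppose that $G$ is not symplectic.** Let $Q^*$ be an $M$-conjugate of $Q$. It is normal in $E$, so it acts quadratically on $V$. Write $y\in Q^*$ as $\ell(y)v(y)$, with $\ell(y)\in S_L$ and $v(y)\in Q$.

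An element of $Q^*\cap S_L$ centralizes $Q^*/Z$ and preserves the decomposition $Q=V\oplus Z$. So it centralizes $Q^*$, lies in $Z$, and is trivial. It follows that $v$ induces a bijection $Q^*/Z\to V$.

Put $\varphi(v(y))=\ell(y)-1\in\operatorname{End}(V)$. Since $Q^*/Z$ is abelian,
$$v\,\varphi(v')=v'\,\varphi(v)\qquad(v,v'\in V). \tag{3}$$
In particular $\varphi$ is linear. We must show that $\varphi=0$.

If $G$ is unitary, each $\varphi(v)$ is $\mathbb F_{q^2}$-linear and skew-adjoint for the hermitian form on $V$. By (3), $\varphi$ itself is $\mathbb F_{q^2}$-linear. These two facts force $\varphi=0$.

Now let $G$ be non-hermitian, and suppose that $\varphi\ne0$. Write $V_\beta$ for the root spaces of $V$, and write $\varphi=\sum\varphi_\nu$, where $\varphi_\nu(V_\beta)$ maps $V_\gamma$ to $V_{\gamma+\beta+\nu}$. Each $\varphi_\nu$ satisfies (3). Order the root lattice totally, compatibly with addition and with $\Phi^+$, and take the least $\nu$ with $\varphi_\nu\ne0$. Let $\Sigma=\{\beta\in\Phi_V:\varphi_\nu(V_\beta)\ne0\}$.

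For $v\in V_\beta$, a nonzero $\varphi_\nu(v)$ is the lowest term of $\ell-1$ for some $\ell\in S_L$. It is therefore the linear term of a root element. With (3), this gives:

$(*)$ *If $\beta\in\Sigma$, then $\mu=\beta+\nu\in\Phi_L$, and every $\gamma\in\Phi_V$ with $\gamma+\mu\in\Phi$ lies in $\Sigma$.*

As $G$ is not hermitian, every $\mu\in\Phi_L$ has negative inner product with some long root of $\Phi_V$. So $\Sigma$ contains a long root $\beta$. Put $\mu=\beta+\nu$, and choose $\gamma$ as in $(*)$. Then $\gamma'=\theta-\gamma-\mu$ also satisfies the condition in $(*)$.

Thus $(\gamma+\mu)-\beta$ and $(\gamma'+\mu)-\beta$ are roots, so $\gamma+\mu$ and $\gamma'+\mu$ both pair to $1$ with $\beta^\vee$. Their sum is $\theta+\mu$, so $\langle\mu,\beta^\vee\rangle=1$. Hence $\beta-\mu\in\Phi_V$, and $(*)$ puts it in $\Sigma$. But $(\beta-\mu)+\nu=0$ is not a root, contrary to $(*)$. ∎

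Put $(Q_*,V_*)=(Q,V)$ in the first case of Lemma 6.1, and $(Q_*,V_*)=(QJ,QJ/J)$ in the second. Then $S/Q_*$ is a Sylow subgroup of a Levi subgroup, acting faithfully on $V_*$.

A $p'$-automorphism of $Q_*$ that centralizes $V_*$ and $Z$ is trivial. For $QJ$ this follows from the embeddings $\Lambda/Z\hookrightarrow\operatorname{Hom}(V_*,Z)$ and $J/\Lambda\hookrightarrow\operatorname{Hom}(V_*,\Lambda/Z)$. Since $Q_*$ is self-centralizing, the same holds for $p'$-automorphisms of $E$ that normalize $Q_*$.

**Lemma 6.2.** *If some element of $S\setminus E$ is quadratic on $V_*$, then $E\trianglelefteq S$.*

*Proof.* Let $N$ be the centralizer of $Z$ in a model of $N_{\mathcal F}(Q_*)$. Then $O^{p'}(N_N(E)/E)\cong M/E$. So $E$ is a radical $p$-subgroup of $N$, and it contains $O_p(N)$.

The group $\bar N=N/O_p(N)$ is faithful on the sum of the composition factors of $V_*$. Let $X$ be the subgroup generated by its quadratic elements. By (Q), it is a central product of groups of Lie type in characteristic $p$. By hypothesis, $\bar S\cap X\not\le\bar E$.

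The group $\bar S$ is generated by root elements, which satisfy $(x-1)^3=0$. By (HH), they neither permute components of $X$ nontrivially nor induce field automorphisms on them. So $\bar S=(\bar S\cap X)\times C$, where $C=C_{\bar S}(X)$.

The normalizer of $\bar E$ normalizes both projections of $\bar E$. As $\bar E$ is radical, $\bar E=(\bar E\cap X)\times(\bar E\cap C)$, and $\bar E\cap X$ is radical in $X$. By the Borel–Tits theorem, $\bar E\cap X\trianglelefteq\bar S\cap X$.

The image of $N_X(\bar E\cap X)$ is a normal subgroup of $N_{\bar N}(\bar E)/\bar E$ of order divisible by $p$, and $N_C(\bar E)$ centralizes it. In a group with a strongly $p$-embedded subgroup, no nontrivial $p$-element centralizes such a subgroup. So $C\le\bar E$, and $\bar E\trianglelefteq\bar S$. ∎

**Proposition 6.3.** *$E$ is almost standard.*

*Proof.* Let $S_1$ be the normal closure in $S$ of $Q_*$ and of the simple root groups that are quadratic on $V_*$. Then:

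- $S_1=R_{\alpha_n}$ in types $B_n$ and $BC_n$;
- in type $F_4$, $S_1$ is the unipotent radical of the parabolic subgroup belonging to $\{\alpha_3,\alpha_4\}$;
- $S_1=S$ otherwise.

**Suppose that $S_1\not\le E$.** By Lemma 6.2, $E\trianglelefteq S$. So there is $a\in X_\alpha\setminus E$, for a simple root $\alpha$ with $X_\alpha$ quadratic on $V_*$.

We check $(\dagger)$ for $V_*$. If $a=ue$, then one of $u$ and $e$ has nontrivial $\alpha$-coordinate. Passing to the factors of the level filtration shows that its commutator space is at least as large as $[V_*,a]$. So the other one is trivial, and it must be $e$.

By Lemma 3.3, $M$ and $P_\alpha$ induce the same group on $V_*$. Comparing the largest normal $p$-subgroups gives $E=R_\alpha$, and $E$ is almost standard.

**From now on, suppose that $S_1\le E$.**

*Type $BC_n$.* Here $V$ is a unitary space of dimension $2n-1$ over $\mathbb F_{q^2}$. Suppose that $E>S_1$. The first $n-2$ factors of the $E$-socle series of $V$ have dimension $1$, and the next has dimension $1$ or $2$. These terms and their orthogonal complements form a full $M$-invariant flag, whose factors $S$ centralizes. Then $M=\langle T^M\rangle$ is a $p$-group, which is absurd. So $E=R_{\alpha_n}$, and Corollary 3.4 applies.

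In types $B_n$ and $F_4$, no element of $S\setminus S_1$ is quadratic on $V$. So $S_1$ is generated by the elements of $E$ that are quadratic on $V$, and $M$ normalizes it. Let $\Gamma\le\mathrm{Sp}(V)$ be generated by the images of $M$ and $O^{p'}(N_G(S_1))$. It is generated by conjugates of $S$, and it preserves the series
$$V>[V,S_1]>[V,S_1,S_1]>\cdots. \tag{4}$$

*Type $B_n$.* The group $S$ centralizes all factors of (4) except the two middle ones, which are dual to each other. The upper one is $N_0\oplus\langle v_0\rangle$, where $N_0$ is the natural orthogonal module for $P_{\alpha_n}/R_{\alpha_n}$, of dimension $3$ or $4$. The summand $\langle v_0\rangle$ is absent if $n=3$.

Commutation with $S_1$ defines a $\Gamma$-invariant space of symmetric bilinear forms on this factor. It is spanned by the form of $N_0$ and by the products of the coordinate $v_0^*$ with linear forms on $N_0$. For $n>3$, $N_0$ is the only hyperplane on which all its members of rank at most $2$ vanish.

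So $\Gamma$ preserves $N_0$, and preserves its form up to scalars. Hence $\Gamma/O_p(\Gamma)=\Omega(N_0)\cong\mathrm{PSL}_2(|X_{\alpha_n}|)$. We have $T=S$, because $S'\le S_1\le E$. The image of $M$ in $\Omega(N_0)$ therefore contains a Sylow subgroup. It is generated by $p$-elements and is not a $p$-group, so it is all of $\Omega(N_0)$. Thus $E=R_{\alpha_n}$ is almost standard.

*Type $F_4$.* The series (4) has four factors, and the outer two have dimension $1$. The group $S_1/Q$ is $\Gamma$-isomorphic to the second factor. It is the space of symmetric or hermitian $3\times3$ matrices over $\Bbbk$, where $\Bbbk=\mathbb F_q$ or $\mathbb F_{q^2}$. For $x\in S_1/Q$, the map $(x-1)^3$ between the outer factors is a fixed nonzero multiple of $\det x$.

So $\Gamma$ preserves the determinant. By Frobenius's theorem on linear maps preserving the determinant [Wa], the $p$-elements of the stabilizer of the determinant generate the group of maps $x\mapsto \bar y^{\mathsf T}xy$ with $y\in\mathrm{SL}_3(\Bbbk)$. Hence $\bar\Gamma=\Gamma/O_p(\Gamma)$ is a central quotient of $\mathrm{SL}_3(\Bbbk)$.

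If $\bar E\ne1$, then $C_{\bar M}(\bar E)$ has a normal Sylow $p$-subgroup, as does the centralizer of any nontrivial unipotent element of $\bar\Gamma$. It contains $Z(\bar S)$, so $Z(\bar S)\le O_p(\bar M)=\bar E$. In all cases, then, $\bar E\trianglelefteq\bar S$ and $\bar S\le\bar M$.

By Tits's lemma [GLS, Theorem 2.6.7], $\bar M=O^{p'}(P)$ for a parabolic subgroup $P$ of $\bar\Gamma$. Since $M/E$ has a strongly $p$-embedded subgroup, $P$ has rank $1$. So $E$ is $R_{\alpha_3}$ or $R_{\alpha_4}$, and it is almost standard. ∎

## 7. Rigidity of the automizers

*Proof of Proposition 2.3.* By Propositions 4.1, 5.2 and 6.3, $E=R_\alpha$ is almost standard. Put $\mathcal G=\langle\mathcal A,\mathcal A_\alpha\rangle$ and $\mathcal P=O_p(\mathcal G)$. Modulo $\operatorname{Inn}(E)$, both $\mathcal A$ and $\mathcal A_\alpha$ are complements to $\mathcal P$.

**The two complements share a Borel subgroup.** The normalizers of $\operatorname{Aut}_S(E)$ in $\mathcal A$ and in $\mathcal A_\alpha$ consist of restrictions of elements of $\operatorname{Inn}(S)H$. So they generate a group with normal Sylow subgroup $\operatorname{Aut}_S(E)$. That group meets $\mathcal P$ in $\operatorname{Inn}(E)$. The two normalizers have the same image in $\mathcal G/\mathcal P$, so they are equal. Call this group $\mathcal B$.

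**Counting the complements that contain $\mathcal B$.** Let $N=\mathcal P_1/\mathcal P_2$ be a chief factor of $\mathcal G$ between $\operatorname{Inn}(E)$ and $\mathcal P$. Two such complements that agree modulo $\mathcal P_1$ differ, modulo $\mathcal P_2$, by a cocycle vanishing on $\mathcal B$. The index of $\mathcal B$ in a complement is prime to $p$, so this cocycle is the coboundary of a $\mathcal B$-fixed vector.

The permutation module of a rank one group on the cosets of a Borel subgroup is $1\oplus\mathrm{St}$, where $\mathrm{St}$ is the Steinberg module. So the cocycle is zero unless $N\cong\mathrm{St}$, and in that case there are $p$ such cocycles. Hence at most $p^s$ complements contain $\mathcal B$, where $s$ is the number of Steinberg chief factors. We are done if $s=0$.

**Steinberg factors.** Every chief factor in $\mathcal P$ is a section of $\operatorname{Hom}(Y,Y')$, for chief factors $Y$ and $Y'$ of $\mathcal G$ in $E$. The group $X_\alpha$ acts on $Y$ and $Y'$ with Loewy length at most $3$, and so on $\operatorname{Hom}(Y,Y')$ with Loewy length at most $5$. But $\mathrm{St}$ is the regular $X_\alpha$-module. So $s>0$ forces $|X_\alpha|=5$ and $\dim Y=\dim Y'=3$. Then $\alpha$ is short, and $G$ is $B_n(5)$, $C_n(5)$ or $F_4(5)$.

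The module $E/\mathrm{Frat}(E)$ has at most one composition factor of dimension $3$. So every Steinberg factor lies in the subgroup of $\mathcal P$ that centralizes $E/\mathrm{Frat}(E)$. Filter this subgroup by its action on the lower central series of $E$. The factors embed in the spaces of derivations of positive degree of the graded Lie algebra of $E$, which has a basis of root vectors $x_\gamma$.

The weights of $\alpha^\vee$ on these derivations lie between $-4$ and $4$, and each Steinberg factor contributes the weight $4$. Consider a derivation of weight $4$ that is homogeneous for the root grading. It sends $x_\beta$ to a multiple of $x_\delta$, where $\beta$ is the long simple root adjacent to $\alpha$, and $\delta$ has level at least $2$ and $\langle\delta,\alpha^\vee\rangle=2$. It kills the other root vectors of level $1$. We go through the possibilities.

- In $C_n$ there is no such pair $\beta,\delta$.
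- In $F_4$ we have $\alpha=\alpha_3$, $\beta=\alpha_2$ and $\delta\in\{1120,1242\}$. The first choice violates the relation $[x_\beta,x_{\alpha_4}]=0$. The second violates $[x_\beta,[x_\beta,x_{\alpha_1}]]=0$.
- In $B_n$ we have $\alpha=\alpha_n$, $\beta=\alpha_{n-1}$ and $\delta=\varepsilon_i+\varepsilon_n$ with $i\le n-2$. The relation $[x_\beta,[x_\beta,x_{\alpha_{n-2}}]]=0$ forces $i=n-2$. If $n\ge4$, this violates $[x_\beta,x_{\alpha_{n-3}}]=0$.

So $G=\Omega_7(5)$, $\alpha=\alpha_3$, and the derivations of weight $4$ form a single line. This line is spanned by the derivation that $\zeta$ induces.

The automorphism $\zeta$ centralizes $E/\mathrm{Frat}(E)$, so we may adjoin it to $\mathcal G$ and $\mathcal P$. We then have $s\le1$. It commutes with $X_\alpha$ and $h_\alpha$, so it normalizes $\mathcal B$. It does not normalize $\mathcal A_\alpha$, because its derivation generates a Steinberg module and the inner derivations have no such factor. The five $\langle\zeta\rangle$-conjugates of $\mathcal A_\alpha$ are therefore all the complements containing $\mathcal B$, and $\mathcal A$ is one of them. ∎

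*Proof of Theorem A.* We may assume (1), so that $\operatorname{Aut}_{\mathcal F}(S)=\operatorname{Inn}(S)H_0$ with $H_0\le H$. By Proposition 2.3, the essential subgroups are the groups $R_\alpha$ for $\alpha$ in some $H_0$-invariant set $I$ of simple roots.

Suppose that $\alpha\in I$ has the standard automizer $\mathcal A_\alpha$. By the extension axiom, the action on $R_\alpha$ of an element of $N_{P_\alpha}(S)$ extends to an element of $\operatorname{Aut}_{\mathcal F}(S)$. Two extensions in $\operatorname{Inn}(S)H$ differ by a $p$-element, and so by an inner automorphism. Hence
$$\operatorname{Aut}_{P_\alpha}(S)\le\operatorname{Aut}_{\mathcal F}(S). \tag{5}$$

Suppose that the exception in Proposition 2.3 occurs, with conjugating element $\zeta^c\ne1$. The group $H_0$ normalizes $\mathcal A_{\alpha_3}$, its conjugate by $\zeta^c$, and $\langle\zeta\rangle$. So it centralizes $\zeta$. Neither $h_{\alpha_1}$ nor $h_{\alpha_2}$ centralizes $\zeta$, so (5) gives $I=\{\alpha_3\}$. Conjugating $\mathcal F$ by $\zeta^{-c}$ preserves $\operatorname{Aut}_{\mathcal F}(S)$ and removes the exception.

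We may therefore assume that $O^{p'}(\operatorname{Aut}_{\mathcal F}(R_\alpha))=\mathcal A_\alpha$ for all $\alpha\in I$. Put
$$P_I=\langle S,\,P_\alpha:\alpha\in I\rangle,\qquad X=P_IH_0\le\operatorname{Aut}(G).$$
Then $P_I=O^{p'}(P)$ for the parabolic subgroup $P$ of type $I$, and $P_I$ is normal in $X$ of index prime to $p$.

The group $N_{P_I}(S)$ is generated by $S$ and the groups $N_{P_\alpha}(S)$. So (5) gives $\operatorname{Aut}_X(S)=\operatorname{Aut}_{\mathcal F}(S)$. By Alperin's theorem and the Borel–Tits theorem, both $\mathcal F$ and $\mathcal F_S(X)$ are generated by this group together with the $\mathcal A_\alpha$ for $\alpha\in I$. Hence $\mathcal F=\mathcal F_S(X)$. ∎

Corollary B follows, because $O_p(P)$ is normal in $\mathcal F_S(X)$ and is trivial only when $P=G$.
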